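\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{An eigenvalue criterion of optimal order for synchronization of directed high order layered networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies global synchronization of high order layered networks with directed couplings and QUAD node dynamics. We give a criterion for $k$th order synchronization that uses only the eigenvalues of the $k$th coupling matrix. The other couplings are arbitrary. For each node dimension and every real spectrum, the criterion is optimal up to a constant factor. In particular, a directed subnetwork of $N$ nodes needs, in the worst case, a coupling strength $\Theta(N)$ times that of an undirected one with the same spectral gap.
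\end{abstract}

\section{Introduction}

A basic question about coupled dynamical systems is how much the spectrum of the coupling matrix says about synchronization. The standard model is
\begin{align}\label{mono}
\dot x_i=f(x_i,t)+c\sum_{j=1}^N l_{ij}x_j,\qquad i=1,\dots,N,
\end{align}
where $x_i\in\R^n$, $f$ satisfies the QUAD condition with constant $\alpha$, and $L=(l_{ij})$ is a \emph{coupling matrix}: its off-diagonal entries are nonnegative and its rows sum to zero. If $L$ is symmetric with spectral gap $\gamma$, then $c\gamma>\alpha$ implies global synchronization \cite{WuChua,LuChen}.

Han, Lu and Chen \cite{HLC} introduced the $m$th order layered network
\begin{align}\label{model}
\dot x_{i_1,\dots,i_m}={}&f(x_{i_1,\dots,i_m},t)\nonumber\\
&+\sum_{k=1}^m c_k\sum_{j=1}^{I_k}l^{(k)}_{i_kj}\,
x_{i_1,\dots,i_{k-1},j,i_{k+1},\dots,i_m},
\end{align}
which is (\ref{mono}) for $m=1$ and a multiplex network for $m=2$. Assuming that every $L^{(k)}$ is symmetric, they proved that $c_k\lambda_2^{(k)}+\alpha<0$ synchronizes the nodes along the $k$th index.

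Less is known for directed couplings, even when $m=1$. Local synchronization is still governed by the eigenvalues \cite{LuChen,NM}, but non-normality can shrink the basin of the synchronous state \cite{Muolo,Fish}. The usual global criteria need a Lyapunov matrix. One choice is built from the left null vector of $L$ \cite{LuChen,Wu05}; see \cite{Wu26} for recent work on the resulting generalized algebraic connectivity. Wu \cite{Wu04} optimized over all the Lyapunov matrices of \cite{WuChua}. This gives a number $\mu(L)$, computable by semidefinite programming, such that $c\mu(L)>\alpha$ suffices. To our knowledge, neither a global criterion in terms of the eigenvalues alone for all digraphs nor the worst case of $\mu(L)/\gamma$ has been published.

Here we show that the relevant spectral quantity is
\begin{align}\label{tau}
\tau(L)=\sum_{j=2}^N\frac1{|\re\lambda_j|},
\end{align}
where $\lambda_2,\dots,\lambda_N$ are the nonzero eigenvalues of $L$, with multiplicity. Network (\ref{model}) reaches $k$th order synchronization if
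\[
c_k>40\min\{n+1,\,9\ln(2I_k)\}\;\alpha\,\tau(L^{(k)}).
\]
Conversely, every real spectrum belongs to a strongly connected digraph that admits stable non-synchronous equilibria up to $c_k=\alpha\tau/9$. These bounds also determine the worst case of $\mu(L)/\gamma$ up to a logarithm.

Section \ref{sec-model} fixes notation and assumptions. Section \ref{sec-main} proves the criterion and its converse. Section \ref{sec-ex} works out three examples, and Section \ref{sec-conc} states what remains open.

\section{Model description and background}\label{sec-model}

We write $\|\cdot\|$ for the Euclidean norm, $E$ for the identity matrix, $e_i$ for its columns and $\one$ for the all-ones vector. In (\ref{model}), $c_k>0$ and $L^{(k)}$ is an $I_k\times I_k$ coupling matrix with $I_k\ge2$.

Fix an order $k$, and put $N=I_k$ and $Q=c_kL^{(k)}$. Label a node by $(i,\omega)$, where $i=i_k$ and $\omega$ collects the other indices. Then (\ref{model}) reads
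\begin{align}\label{split}
\dot x_{i,\omega}=f(x_{i,\omega},t)+\sum_jQ_{ij}x_{j,\omega}
+\sum_{\omega'}G_{\omega\omega'}x_{i,\omega'},
\end{align}
where the coupling matrix $G$ is the Kronecker sum of the matrices $c_sL^{(s)}$, $s\ne k$. Define
\[
d_k(t)=\max_{i,j,\omega}\|x_{i,\omega}(t)-x_{j,\omega}(t)\|.
\]

\begin{definition}[\cite{HLC}]
Network (\ref{model}) reaches $k$th order synchronization if $d_k(t)\to0$ for every solution. It reaches complete synchronization if the difference of any two node states tends to zero for every solution.
\end{definition}

\begin{assumption}\label{as-f}
The function $f$ is continuous, and for some $\alpha>0$ and all $x,y\in\R^n$, $t\ge0$,
\[
(x-y)^\top[f(x,t)-f(y,t)]\le\alpha\|x-y\|^2 .
\]
\end{assumption}

\begin{assumption}\label{as-L}
The matrix $L^{(k)}$ is constant and its digraph has a spanning tree. For $s\ne k$, $L^{(s)}=L^{(s)}(t)$ is any piecewise continuous coupling matrix.
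\end{assumption}

Under these assumptions solutions exist and are unique for $t\ge0$. A spanning tree exists exactly when $0$ is a simple eigenvalue, and it is necessary for synchronization already when $f=0$. The other eigenvalues then have negative real parts. We put $\gamma(L)=\min_{j\ge2}|\re\lambda_j|$, so that
\begin{align}\label{taugamma}
\tau(L)\le(N-1)/\gamma(L).
\end{align}

Let $\mathcal W$ be the set of irreducible symmetric matrices with zero row sums and nonpositive off-diagonal entries. Following \cite{Wu04}, $\mu(L)$ is the supremum of the $\mu$ for which some $U\in\mathcal W$ satisfies
\begin{align}\label{lmi}
y^\top U(L+\mu E)y\le0\qquad\text{for all }y\in\R^N .
\end{align}
For symmetric $L$, the choice $U=E-\one\one^\top/N$ gives $\mu(L)\ge\gamma(L)$.

We also use Jung's theorem \cite{Jung}: a subset of $\R^n$ of diameter at most $R$ lies in a closed ball of radius $R\sqrt{n/(2n+2)}$.

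\section{Main Results}\label{sec-main}

Throughout, $\tau_k=\tau(L^{(k)})$ and
\[
C_k=40\min\{n+1,\,9\ln(2I_k)\}.
\]

\begin{theorem}\label{thm-1}
Let Assumptions \ref{as-f} and \ref{as-L} hold.

(i) Every solution of (\ref{model}) satisfies
\begin{align}\label{rate}
d_k(t)\le\frac65\exp\Big[\Big(\alpha-\frac{c_k}{C_k\tau_k}\Big)t\Big]d_k(0).
\end{align}
Hence $c_k>C_k\alpha\tau_k$ implies $k$th order synchronization.

(ii) The condition $c_k\mu(L^{(k)})>\alpha$ also implies $k$th order synchronization. In particular, $c_k\lambda_2^{(k)}+\alpha<0$ suffices when $L^{(k)}$ alone is symmetric.
\end{theorem}

Part (i) is the new criterion. Part (ii) carries the criterion of \cite{WuChua,Wu04} over to (\ref{model}), and contains Theorem 1 of \cite{HLC}.

The proof needs two lemmas. The first bounds the time after which the rows of $e^{tQ}$ overlap. The use of Blaschke products for such bounds comes from Szehr, Reeb and Wolf \cite{SRW}. We apply it to dyadic groups of eigenvalues.

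\begin{lemma}\label{lem-mix}
Let $Q$ be an $N\times N$ coupling matrix with a spanning tree, $P(t)=e^{tQ}$ and $T=14\tau(Q)$. Then, for all $p,q$,
\[
\sum_l\min\{P_{pl}(T),P_{ql}(T)\}\ge\frac67 .
\]
\end{lemma}

\begin{proof}
List the nonzero eigenvalues as $z_1,\dots,z_{N-1}$, with $g_j=-\re z_j$ nondecreasing. We work with finite complex measures on $\R$, their convolution $*$ and the total variation norm $\|\cdot\|_1$. Let $\delta_t$ be the unit mass at $t$, and put
\begin{align*}
\varphi_j&=\delta_0-2g_je^{\bar z_jt}1_{\{t>0\}}dt,\\
\psi_j&=\delta_0-2g_je^{-z_jt}1_{\{t<0\}}dt .
\end{align*}
For imaginary $z$, the integrals of $e^{zt}$ against $\varphi_j$ and $\psi_j$ are $(z-z_j)/(z+\bar z_j)$ and its reciprocal. Thus $\varphi_j*\psi_j=\delta_0$. Moreover, $\|\varphi_j\|_1=3$, and for $0\le s\le4g_j/5$,
\begin{align}\label{tail}
\int e^{-st}|\psi_j|(dt)=1+\frac{2g_j}{g_j-s}\le11 .
\end{align}

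For each integer $r\ge0$ with $2^r<N$, let $\Phi_r$ and $\Psi_r$ be the convolutions of the $\varphi_j$ and of the $\psi_j$ over $2^r\le j<\min\{2^{r+1},N\}$. Put $T_r=7\cdot2^r/g_{2^r}$, and let $W_r$ be the restriction of $\delta_{T_r}*\Psi_r$ to $[0,\infty)$. By (\ref{tail}) with $s=4g_{2^r}/5$ and Markov's inequality, the discarded part has norm at most $(11e^{-28/5})^{2^r}$. Therefore
\[
\|\Phi_r*W_r-\delta_{T_r}\|_1\le(33e^{-28/5})^{2^r}\le8^{-2^r}.
\]
Let $F$ be the convolution of all the $\Phi_r*W_r$, and let $T_*=\sum_rT_r$. Then $F$ is supported in $[0,\infty)$ and
\[
\|F-\delta_{T_*}\|_1\le\prod_{r\ge0}(1+8^{-2^r})-1=\frac17 .
\]
For $r\ge1$ we have $2^{r-1}/g_{2^r}\le\sum_{2^{r-1}<j\le2^r}1/g_j$, so $T_*\le T$.

The matrices $P(t)$ are stochastic. On measures supported in $[0,\infty)$, integration of $P(t)$ turns convolutions into products, and it sends $\varphi_j$ to $(Q-z_jE)(Q+\bar z_jE)^{-1}$. Row vectors of sum zero form an invariant subspace on which $Q$ has characteristic polynomial $\prod_j(z-z_j)$. By the Cayley--Hamilton theorem, $v=(e_p-e_q)^\top$ satisfies $v\int P(t)F(dt)=0$. Hence
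\[
\|vP(T)\|_1\le\|vP(T_*)\|_1\le2\|F-\delta_{T_*}\|_1\le\frac27 .
\]
The sum in the lemma equals $1-\|vP(T)\|_1/2$.
\end{proof}

The second lemma turns this overlap into a contraction of distances, in any dimension. Its weights come from Doob's $h$-transform of two independent copies of the Markov chain generated by $Q$, conditioned to end at the same node.

\begin{lemma}\label{lem-dist}
Let $Q$, $P$ and $T$ be as in Lemma \ref{lem-mix}. For $0\le t\le T$, let $y_1(t),\dots,y_N(t)$ be points of a Euclidean space. Suppose that the functions $D_{ij}=\|y_i-y_j\|^2$ are absolutely continuous, that $D_{ij}(0)\le1$, and that almost everywhere
\begin{align}\label{Dineq}
\dot D_{ij}\le2(y_i-y_j)^\top\sum_l(Q_{il}-Q_{jl})y_l .
\end{align}
Then $D_{ij}(t)\le1$ on $[0,T]$, and for all $p,q$,
\begin{align}
D_{pq}(T)&\le\sum_{i,j}P_{pi}(T)P_{qj}(T)D_{ij}(0),\label{indep}\\
D_{pq}(T)&\le\exp\Big(-\frac3{35\ln(2N)}\Big).\label{logbound}
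\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: a weighted identity.} A \emph{move} from the ordered pair $(i,j)$ leads either to $(l,j)$ with $l\ne i$, or to $(i,l)$ with $l\ne j$. In the first case its rate is $Q_{il}$ and we set $\ell=D_{il}$. In the second its rate is $Q_{jl}$ and $\ell=D_{jl}$. For an array $(F_{ij})$, write $F$ and $F^+$ for its values before and after the move.

Put $\sigma=D^+-D-\ell$. For a move of the first kind, $\sigma=2(y_i-y_j)^\top(y_l-y_i)$, and symmetrically for the second kind. So $|\sigma|\le2\sqrt{D\ell}$, and the right side of (\ref{Dineq}) is the sum of rate times $\sigma$ over the moves from $(i,j)$.

Let $a(t)=e_p^\top P(T-t)$ and $b(t)=e_q^\top P(T-t)$. For a function $\chi$ of the move and the time, define
\[
\langle\chi\rangle=\int_0^T\sum_{i,j}a_ib_j\sum_{\text{moves from }(i,j)}\text{rate}\cdot\chi\;dt .
\]
Since $\dot a=-aQ$ and $\dot b=-bQ$, every absolutely continuous array satisfies
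\begin{align}\label{ident}
&F_{pq}(T)-\sum_{i,j}a_i(0)b_j(0)F_{ij}(0)\nonumber\\
&\qquad=\int_0^T\sum_{i,j}a_ib_j\dot F_{ij}\,dt-\langle F^+-F\rangle .
\end{align}
Taking $F=D$ gives
\begin{align}\label{energy}
D_{pq}(T)+\langle\ell\rangle\le\sum_{i,j}a_i(0)b_j(0)D_{ij}(0)\le1 .
\end{align}
This proves (\ref{indep}). The same computation with any earlier final time gives $D_{ij}(t)\le1$. It remains to bound $\langle\ell\rangle$ from below.

\emph{Step 2: conditioned weights.} Put $\nu_l=\min\{a_l(0),b_l(0)\}$ and $\kappa=\sum_l\nu_l$. By Lemma \ref{lem-mix}, $\kappa\ge6/7$. Let $\theta_l=1/\max\{a_l(0),b_l(0)\}$ if $\nu_l>0$, and $\theta_l=0$ otherwise. Define
\[
h(t)=P(t)\operatorname{diag}(\theta)P(t)^\top .
\]
Then $h\ge0$ entrywise, $h(0)$ is diagonal and $h_{pq}(T)=\kappa$. Also $\dot h=Qh+hQ^\top$, so $\dot h_{ij}$ is the sum of rate times $h^+-h$ over the moves from $(i,j)$.

The array $F_{ij}=h_{ij}D_{ij}$ vanishes at $t=0$. By (\ref{ident}),
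\begin{align}\label{cond}
\kappa D_{pq}(T)&\le\langle(h^+-h)D+h\sigma-(h^+D^+-hD)\rangle\nonumber\\
&=\langle(h-h^+)\sigma-h^+\ell\rangle\nonumber\\
&\le2\langle|h^+-h|\sqrt\ell\rangle .
\end{align}
Next, $h(t)b(t)^\top=P(t)\operatorname{diag}(\theta)b(0)^\top\le\one$, and likewise $a(t)h(t)\le\one^\top$. The rate and $\ell$ do not depend on the index that stays fixed in a move. Summing over that index first, we obtain
\begin{align}\label{marg}
\langle(h^++2h)\ell\rangle\le3\langle\ell\rangle .
\end{align}

\emph{Step 3: entropy.} We use the inequality
\[
u\ln u-u+1\ge\frac{3(u-1)^2}{2(u+2)},\qquad u>0,
\]
familiar from the proof of Pinsker's inequality. Indeed, $(2u+4)(u\ln u-u+1)-3(u-1)^2$ has a double zero at $u=1$ and second derivative $4(\ln u+1/u-1)\ge0$.

Let $\phi(s)=s\ln s$ and $\varepsilon>0$. Apply (\ref{ident}) to $F_{ij}=\phi(h_{ij}+\varepsilon)$, and use the inequality with $u=(h^++\varepsilon)/(h+\varepsilon)$. This gives
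\begin{align*}
&\frac32\Big\langle\frac{(h^+-h)^2}{h^++2h+3\varepsilon}\Big\rangle\\
&\qquad\le\sum_{i,j}a_i(0)b_j(0)\phi(h_{ij}(0)+\varepsilon)-\phi(\kappa+\varepsilon).
\end{align*}
As $\varepsilon\to0$, the right side tends to
\[
\sum_{\nu_l>0}\nu_l\ln\theta_l-\kappa\ln\kappa\le\kappa\ln\frac N{\kappa^2}\le\kappa\ln(2N),
\]
where we used $\theta_l\le1/\nu_l$ and Jensen's inequality. Now apply the Cauchy--Schwarz inequality in (\ref{cond}), use (\ref{marg}), and let $\varepsilon\to0$:
\[
\kappa^2D_{pq}(T)^2\le4\cdot\tfrac23\kappa\ln(2N)\cdot3\langle\ell\rangle .
\]
With $\eta=3/(28\ln(2N))<1/8$, this and (\ref{energy}) yield
\[
D_{pq}(T)+\eta D_{pq}(T)^2\le1 .
\]
Since $e^{-4\eta/5}+\eta e^{-8\eta/5}\ge1+\eta/5-8\eta^2/5\ge1$, we get $D_{pq}(T)\le e^{-4\eta/5}$, which is (\ref{logbound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
We first remove the other orders by averaging. Fix $t_1>0$, an index $\omega_1$ and a number $R>d_k(0)$. Let the row vector $\rho$ solve $\dot\rho=-\rho G(t)$ with $\rho(t_1)=e_{\omega_1}^\top$. It is a probability vector on $[0,t_1]$. Stack the states into the vectors
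\[
y_i(t)=R^{-1}e^{-\alpha t}\big(\sqrt{\rho_\omega(t)}\,x_{i,\omega}(t)\big)_\omega .
\]
For fixed $i,j$, write $\zeta_\omega=x_{i,\omega}-x_{j,\omega}$, so that
\[
D_{ij}=\|y_i-y_j\|^2=R^{-2}e^{-2\alpha t}\sum_\omega\rho_\omega\|\zeta_\omega\|^2 .
\]
By (\ref{split}), Assumption \ref{as-f} and $2\zeta_\omega^\top(\zeta_{\omega'}-\zeta_\omega)\le\|\zeta_{\omega'}\|^2-\|\zeta_\omega\|^2$,
\begin{align*}
\frac d{dt}\|\zeta_\omega\|^2\le{}&2\alpha\|\zeta_\omega\|^2
+2\zeta_\omega^\top\sum_l(Q_{il}-Q_{jl})x_{l,\omega}\\
&+\sum_{\omega'}G_{\omega\omega'}\|\zeta_{\omega'}\|^2 .
\end{align*}
In $\dot D_{ij}$, the first term cancels against the derivative of $e^{-2\alpha t}$ and the last against that of $\rho$. So (\ref{Dineq}) holds on $[0,t_1]$, and $D_{ij}(0)\le1$.

(i) Step 1 of Lemma \ref{lem-dist} is valid for any final time. As $t_1$, $\omega_1$ and $R$ are arbitrary, it gives
\begin{align}\label{apriori}
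d_k(t)\le e^{\alpha t}d_k(0),\qquad t\ge0 .
\end{align}
Now take $t_1=T=14\tau_k/c_k$, with $a,b,\nu,\kappa$ as in that lemma. By Jung's theorem, for each $\omega$ the points $x_{i,\omega}(0)$, weighted by $\nu_i/\kappa$, have variance at most $R^2n/(2n+2)$. Averaging over $\omega$ gives
\[
\sum_{i,j}\nu_i\nu_jD_{ij}(0)\le\frac{\kappa^2n}{n+1}.
\]
The numbers $a_i(0)b_j(0)-\nu_i\nu_j$ are nonnegative and sum to $1-\kappa^2$. Hence (\ref{indep}) implies
\[
D_{pq}(T)\le1-\frac{\kappa^2}{n+1}\le\exp\Big(-\frac{36}{49(n+1)}\Big).
\]
Because $36/49>28/40$ and $3/35>28/360$, this and (\ref{logbound}) show that $D_{pq}(T)\le e^{-28/C_k}$. Therefore
\[
d_k(T)\le e^{\alpha T-14/C_k}d_k(0).
\]
Both this bound and (\ref{apriori}) hold from any initial time. Iterate the former over the full intervals of length $T$ in $[0,t]$, and use the latter on the remainder. Since $e^{14/C_k}\le e^{14/80}<6/5$, we obtain (\ref{rate}).

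(ii) Choose $\mu>\alpha/c_k$ and $U\in\mathcal W$ satisfying (\ref{lmi}). Let $Y$ have rows $y_i^\top$, and put
\[
V=\sum_{i<j}(-U_{ij})D_{ij}=\tr(Y^\top UY).
\]
By (\ref{Dineq}), $\dot V\le2\tr(Y^\top UQY)\le-2c_k\mu V$. As $U$ is irreducible, $V$ and $\max_{i,j}D_{ij}$ are comparable, with constants depending only on $U$. Thus $d_k(t_1)=O(e^{(\alpha-c_k\mu)t_1})$.
\end{proof}

The next theorem shows that the whole sum (\ref{tau}) is needed. The construction conjugates a directed chain by a rank-one perturbation of the identity. For other uses of similarity transforms of non-reversible generators, see \cite{ChoiPatie}.

\begin{theorem}\label{thm-2}
Let $\gamma_1,\dots,\gamma_{N-1}$ be any positive numbers, and $\tau=\sum_j1/\gamma_j$. There is an irreducible coupling matrix $L$ with eigenvalues $0,-\gamma_1,\dots,-\gamma_{N-1}$ and the following property. For every $n\ge1$, $\alpha>0$ and
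\[
0<c_k\le\alpha\tau/9,
\]
there is a bounded, smooth, autonomous, $\alpha$-Lipschitz $f$ such that (\ref{model}) with $L^{(k)}=L$ has a locally exponentially stable equilibrium with $d_k>0$. This holds for all choices of the other coupling matrices.
\end{theorem}

\begin{proof}
\emph{Step 1: the matrix.} Let $M=N-1$ and number the nodes $0,\dots,M$. By continuity, there is $s\in(0,\min_j\gamma_j/3)$ for which the numbers $w_j=s/(\gamma_j-3s)$ sum to one. Then $s\tau<1$. For a vector $x$, write
\[
\bar x=\sum_{j=1}^Mw_jx_j,\qquad(\Delta x)_i=\frac{x_i-x_{i-1}}{w_i}\quad(i\ge1).
\]
Put $u_i=w_1+\dots+w_i$ and $\beta=2/(1+2\bar u)$. Since $2\bar u=1+\sum_jw_j^2$, we have $0<\beta<1$. Define $L=sA$, where $(Ax)_0=2(x_M-x_0)$ and, for $i\ge1$,
\begin{align*}
(Ax)_i={}&-(\Delta x)_i+2(1-u_i)(x_M-x_i)\\
&+(1+2u_i)\big(\beta\bar x+(1-\beta)x_0-x_i\big).
\end{align*}
This is a coupling matrix. It is irreducible because $A_{0M}$ and all $A_{i,i-1}$ are positive.

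\emph{Step 2: its spectrum.} Identify $\R^N/\R\one$ with the vectors whose $0$th entry vanishes, and regard $u$ and $\Delta z$ as such vectors. On this space $A$ induces the map $\tilde A$ given by
\begin{align*}
(\tilde Ay)_i&=(Ay)_i-(Ay)_0\\
&=-3y_i-(\Delta y)_i+(1+2u_i)\beta\bar y-2u_iy_M .
\end{align*}
Let $Sz=z+2\bar z\,u$. This map has determinant $1+2\bar u>0$. For $y=Sz$ we have $\beta\bar y=2\bar z$, $y_M=z_M+2\bar z$ and $(\Delta y)_i=(\Delta z)_i+2\bar z$. Since $\overline{\Delta z}=z_M$, it follows that
\[
(\tilde Ay)_i+3y_i=-(\Delta z)_i-2u_iz_M=-(S\Delta z)_i .
\]
Thus $\tilde A=-S(3E+\Delta)S^{-1}$. The map $\Delta$ is triangular with diagonal entries $1/w_j$. So the eigenvalues of $L$ are $0$ and $-s(3+1/w_j)=-\gamma_j$.

\emph{Step 3: a profile with small slopes.} Take $z_i=\sum_{l\le i}w_lu_l$, so that $\Delta z=u$, and let $y=Sz$. Then $y_i-y_{i-1}=w_i(u_i+2\bar z)>0$ and $\tilde Ay=-3y-(1+2\bar u)u$. Hence
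\[
\frac{(Ay)_{i-1}-(Ay)_i}{y_i-y_{i-1}}=3+\frac{1+2\bar u}{u_i+2\bar z}.
\]
The last fraction is less than $6$, because
\begin{align*}
12\bar z&=12\sum_{j\le l\le i}w_jw_lw_i\\
&=2+6\sum_jw_j^2+4\sum_jw_j^3>1+2\bar u .
\end{align*}
Summing over consecutive indices, we get
\begin{align}\label{slope}
0<\frac{(Ly)_j-(Ly)_i}{y_i-y_j}<9s<\frac9\tau,\qquad i\ne j .
\end{align}

\emph{Step 4: the node dynamics.} By (\ref{slope}), the points $(y_i,-c_k(Ly)_i)$ have difference quotients strictly between $0$ and $\alpha$. So for small $\varepsilon>0$ they lie on the graph of a bounded smooth function $g$ with $|g'|\le\alpha$ and $g'=-\alpha$ on every interval $[y_i-\varepsilon,y_i+\varepsilon]$. To obtain $g$, draw short segments of slope $-\alpha$ through the points, join them linearly, extend by constants and mollify.

Let $f$ apply $g$ to each coordinate. Then $x_{i,\omega}=y_i\one$ is an equilibrium of (\ref{split}) with $d_k>0$. A deviation $v$ with $\|v\|_\infty<\varepsilon$ obeys $\dot v=-\alpha v+\mathcal L(t)v$ for a coupling matrix $\mathcal L(t)$. Hence $\|v(t)\|_\infty\le e^{-\alpha t}\|v(0)\|_\infty$.
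\end{proof}

For fixed $n$ and $\alpha$, let $c^*(L)$ be the supremum of the strengths $c_k$ at which some network (\ref{model}) with $L^{(k)}=L$ satisfies Assumptions \ref{as-f} and \ref{as-L} but fails to reach $k$th order synchronization. For symmetric $L$ we have $c^*(L)=\alpha/\gamma(L)$, by Theorem \ref{thm-1}(ii) and the example $f(x)=\alpha x$. For directed $L$, the two theorems and (\ref{taugamma}) give the following.

\begin{corollary}\label{cor-worst}
Over the coupling matrices with eigenvalues $0,-\gamma_1,\dots,-\gamma_{N-1}$, where all $\gamma_j>0$,
\[
\frac\alpha9\sum_j\frac1{\gamma_j}\le\sup_Lc^*(L)\le40(n+1)\,\alpha\sum_j\frac1{\gamma_j}.
\]
Over all $N\times N$ coupling matrices with spectral gap $\gamma>0$,
\[
\frac{N-1}9\,\frac\alpha\gamma\le\sup_Lc^*(L)\le40(n+1)(N-1)\,\frac\alpha\gamma .
\]
In both upper bounds, $n+1$ may be replaced by $9\ln(2N)$.
\end{corollary}

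The second lower bound uses $\gamma_1=\dots=\gamma_{N-1}$. This is the spectrum that is optimal for local synchronization \cite{NM}.

Any two nodes of (\ref{model}) are joined by changing one index at a time, so their states differ by at most $\sum_kd_k(t)$. This gives the directed versions of the two corollaries in \cite{HLC}.

\begin{corollary}
Let Assumption \ref{as-f} hold, and let every $L^{(k)}$ be constant with a spanning tree. Then (\ref{model}) reaches complete synchronization if $c_k>C_k\alpha\tau_k$ for all $k$. For a multiplex network ($m=2$), the condition for $k=1$ alone gives intra-layer synchronization, and the condition for $k=2$ alone gives inter-layer synchronization.
\end{corollary}

Each condition involves the size $I_k$ of one subnetwork, and the total size $I_1\cdots I_m$ plays no role. Finally, we compare Wu's quantity with the spectrum.

\begin{corollary}\label{cor-mu}
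Every $N\times N$ coupling matrix with a spanning tree satisfies $\mu(L)\ge1/(360\,\tau(L)\ln(2N))$. Over these matrices,
\[
\frac1{360(N-1)\ln(2N)}\le\inf_L\frac{\mu(L)}{\gamma(L)}\le\frac9{N-1}.
\]
\end{corollary}

\begin{proof}
Put $\mu_0=1/(360\,\tau(L)\ln(2N))$. Let $\mathcal X$ be the compact convex set of positive semidefinite matrices $X$ with $X\one=0$ and $\tr X=1$. For $i<j$, define
\[
K_{ij}(X)=(e_i-e_j)^\top(L+\mu_0E)X(e_i-e_j).
\]
Suppose that all $K_{ij}(X)\ge0$ for some $X=YY^\top\in\mathcal X$. Scale the rows of $Y$ to have diameter one and multiply them by $e^{-\mu_0t}$. The resulting points satisfy (\ref{Dineq}) with $Q=L$. Then (\ref{logbound}) gives $28\mu_0\tau(L)\ge3/(35\ln(2N))$, which is false.

Hence $\max_X\min_{i<j}K_{ij}(X)<0$. By the minimax theorem, there are weights $w_{ij}\ge0$ with $\sum_{i<j}w_{ij}K_{ij}<0$ on $\mathcal X$. By compactness we may take them all positive. Then $U=\sum_{i<j}w_{ij}(e_i-e_j)(e_i-e_j)^\top$ lies in $\mathcal W$ and satisfies (\ref{lmi}) with $\mu=\mu_0$ for $y\perp\one$. This extends to all $y$, since $U\one=L\one=0$. With (\ref{taugamma}), both lower bounds follow.

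For $L$ and $y$ from Theorem \ref{thm-2} and any $U\in\mathcal W$, inequality (\ref{slope}) gives $y^\top U(L+\mu E)y\ge(\mu-9/\tau)\,y^\top Uy$, and $y^\top Uy>0$. So $\mu(L)\le9/\tau$. Equal eigenvalues give the upper bound.
\end{proof}

\section{Examples}\label{sec-ex}

The following examples are exact and can be checked by hand. The other coupling matrices are arbitrary.

{\bf Example 1}. The condition of \cite{HLC} fails without symmetry already for three nodes and a real spectrum. Take $c_k=1$, $\alpha=24$ and
\[
L^{(k)}=\begin{pmatrix}-10&0&10\\12&-21&9\\3&16&-19\end{pmatrix}.
\]
The eigenvalues are $0,-25,-25$, so $c_k\lambda_2^{(k)}+\alpha<0$. For $y=(0,3,7)^\top$ we have $-L^{(k)}y=(-70,0,85)^\top$. The consecutive difference quotients are $70/3$ and $85/4$, both less than $24$. Step 4 of Theorem \ref{thm-2} therefore gives a stable non-synchronous equilibrium.

{\bf Example 2}. A loss of order $N$ also occurs when each node has at most two inputs. Take $n=1$, $c_k=1$ and $N=2r+2$ nodes with states $x_0$, $x_*$, $a_1,\dots,a_r$, $b_1,\dots,b_r$. With $a_0=b_0=x_0$, let the $k$th order subnetwork be
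\begin{align*}
\dot x_0&=f(x_0)+2(x_*-x_0),\\
\dot a_i&=f(a_i)+r(a_{i-1}-a_i)+4(x_*-a_i),\\
\dot b_i&=f(b_i)+r(b_{i-1}-b_i)+4(x_0-b_i),\\
\dot x_*&=f(x_*)+(r+2)\big(\tfrac12(a_r+b_r)-x_*\big).
\end{align*}
Use the coordinates $a_i+b_i-2x_0$, then $x_*-x_0$, then $a_i-x_0$. In this order the coupling is triangular, with every diagonal entry equal to $-(r+4)$. So $\gamma=r+4$.

Put $\beta=4/(r+2)$. Let $f(x)-4x$ be continuous and nonincreasing, equal to $-2$ for $x\ge0$ and to $-\beta$ for $x\le-\beta/r$. Assumption \ref{as-f} holds with $\alpha=4$, and
\[
x_0=0,\quad x_*=1,\quad a_i=2i/r,\quad b_i=-\beta i/r
\]
is an equilibrium. Thus synchronization fails although $c_k\gamma/\alpha=(N+6)/8$.

{\bf Example 3}. Theorem \ref{thm-1}(i) can improve the left null vector criterion by a factor of order $N$. That criterion corresponds to $U=\operatorname{diag}(\xi)-\xi\xi^\top$ in (\ref{lmi}), where $\xi^\top L=0$ and $\xi^\top\one=1$.

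Consider the directed ring on $0,\dots,N-1$ with $l_{i,i-1}=1$ for $i\ge1$ and $l_{0,N-1}=\varepsilon$. Here $\xi_i=\varepsilon\xi_0$ for $i\ge1$. For $y_i=\sin(\pi i/N)$,
\[
\lim_{\varepsilon\to0}\frac{-y^\top ULy}{y^\top Uy}=1-\cos\frac\pi N<\frac{\pi^2}{2N^2}.
\]
So for small $\varepsilon$ this criterion requires $c_k>2\alpha N^2/\pi^2$. On the other hand, $\tau(L)\to N-1$ as $\varepsilon\to0$. By Theorem \ref{thm-1}(i), $c_k\ge40(n+1)\alpha N$ then suffices.

\section{Conclusions}\label{sec-conc}

For undirected layered networks, the spectral gap determines the critical coupling strength. For directed ones with a fixed node dimension, a constant multiple of $\alpha\sum_{j\ge2}1/|\re\lambda_j^{(k)}|$ always suffices for $k$th order synchronization, and a constant multiple is necessary in the worst case for every real spectrum. We have not optimized the constants. We also do not know whether the factor $\min\{n+1,9\ln(2I_k)\}$ can be replaced by an absolute constant, or whether the logarithm in Corollary \ref{cor-mu} is needed.

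\end{document}
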